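\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\statement}[1]{\par\medskip\noindent{\sc #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf Freely floating bodies that trap water waves:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider small time-harmonic oscillations of deep water coupled to those of
$N\ge2$ freely floating bodies. Kuznetsov and Motygin proved that at every frequency
some axisymmetric structure traps a mode in which each body either rests or heaves
with a prescribed small amplitude. We give a short, self-contained proof of their
theorem. The velocity potential and the stream function are written as the two
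partial derivatives of one function, which comes from a Poisson integral in five
dimensions. The wetted surfaces are supplied by Sard's theorem, and the equation of
motion of every body follows by integrating the differential of this function along
the body's meridian.
\end{abstract}

\section{Introduction}

This note concerns a system of surface-piercing rigid bodies floating in infinitely
deep water under the action of gravity and water pressure alone. We use the linear
model of John \cite{John}, in which the fluid is ideal, its flow is irrotational,
surface tension is absent and all amplitudes are small. A trapped mode is an unforced
time-harmonic oscillation of this system with finite energy.

Rigorous examples of such modes come from the inverse method: one starts with a
singular potential that radiates no waves, and chooses the bodies so that they hide
the singularities. For fixed bodies this was done by M.~McIver \cite{M96} in two
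dimensions and by P.~McIver and M.~McIver \cite{MM97}, who used a ring source, in the
axisymmetric case. The same authors found heaving structures by modifying the stream
function \cite{MM06,MM07}. Structures that remain at rest although they are free to
move were obtained by Fitzgerald and McIver \cite{FM}, Kuznetsov \cite{K}, and
Kuznetsov and Motygin \cite{KM1}.

In \cite[Theorem 4.12]{KM2}, Kuznetsov and Motygin established the following result.
For every frequency, every $N\ge2$ and all sufficiently small $H_1,\dots,H_N\ge0$,
there is a freely floating structure of $N$ bodies that traps a mode in which the
$k$th body heaves with amplitude $H_k$. The potential of the mode is a member
$\varphi_m$ of an explicit sequence. Their proof relies on the analysis of streamlines
in \cite[pp.~150--152]{KM1} to enclose the singularity. The other bodies are located by
estimating an integral of Bessel functions and its derivatives. The equations of
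motion are verified by Green's identity in a large cylinder, followed by a passage to
the limit in oscillatory integrals. Motionless, heaving and mixed structures are
treated in turn.

Our aim is to prove this theorem, with the same potentials, without these steps. The
main point is to work with a function $\Theta$ such that the potential is
$r^{-1}\partial_r\Theta$ and the stream function is $\partial_y\Theta$. The identity
$\partial_y\Theta=\Theta$ on the free surface then gives both the free-surface
condition and the equation of motion of each body, whether or not the body moves or
contains the singularity.

The potentials $\varphi_m$, the modified stream function and the general arrangement
of the bodies are those of \cite{KM1,KM2}. Two other ingredients are classical.
Weinstein's correspondence \cite{We} turns axisymmetric harmonic functions in $\RR^5$
into Stokes stream functions, and the use of the operator $1+\partial_y$ to produce
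wave-free potentials underlies Ursell's multipoles \cite{U}. Our formula for the
vertical force is a local counterpart of the far-field formulae in
\cite{MM06,M12,KM2}.

The problem is stated in \S\,2 and reduced to scalar relations. In \S\,3, we construct
$\Theta$, find the bodies and prove the theorem; its last subsection checks that our
potentials coincide with those of \cite{KM2}.

\section{Statement of the problem}

Points of $\RR^3$ are written $(\bm x,y)$, where $\bm x=(x_1,x_2)$ is horizontal and
$y$ is the height above the mean water level; we put $r=|\bm x|$. The $k$th body at
rest occupies a bounded domain $\widehat B_k$. Its parts in $\RR^3_-=\{y<0\}$ and in
$\{y=0\}$ are denoted by $B_k$ and $D_k$, and its wetted surface is
$S_k=\partial B_k\cap\RR^3_-$. The water domain and the free surface are
\[
W=\RR^3_-\setminus\bigcup_k\overline{B_k},\qquad
F=\{y=0\}\setminus\bigcup_k\overline{D_k},
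\]
and $W$ is required to be simply connected. The unit normal $\bm n=(n_1,n_2,n_y)^\T$
points out of $W$. We write $|B_k|$ for the volume of $B_k$ and $|D_k|$ for the area
of $D_k$.

\subsection{Time-harmonic problem}

We recall the problem of \cite[\S\,2]{KM2} in the only case needed here: each body and
its density $\rho_k\ge0$ are symmetric about the $y$-axis. Let $(\bm0,y_k)$ be the
centre of mass of the $k$th body and let $\rho_0$ be the density of water. The matrices
of rigid displacements, of inertia and of buoyancy are
\begin{gather*}
\bm R_k=\begin{pmatrix}
1&0&x_2&0&0&y_k-y\\ 0&1&-x_1&0&y-y_k&0\\ 0&0&0&1&-x_2&x_1
\end{pmatrix},\qquad
\bm E_k=\int_{\widehat B_k}\frac{\rho_k}{\rho_0}\,\bm R_k^\T\bm R_k\,\D\bm x\,\D y,\\
\bm K_k=\mathrm{diag}\,(0,0,0,|D_k|,M_k,M_k),\qquad
M_k=\int_{D_k}x_1^2\,\D\bm x+\int_{B_k}(y-y_k)\,\D\bm x\,\D y .
\end{gather*}
For a frequency $\omega>0$, the unknowns are the potential $\varphi$ and the vectors
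$\bm\chi^{(k)}\in\RR^6$, which describe the displacements of the bodies. With $g$
denoting the acceleration of gravity and $\nu=\omega^2/g$, they satisfy
\begin{gather}
\nabla^2\varphi=0\ \text{ in }W,\qquad
\partial_y\varphi=\nu\varphi\ \text{ on }F,\label{water}\\
\partial_{\bm n}\varphi=\omega\,\bm n^\T\bm R_k\bm\chi^{(k)}\ \text{ on }S_k,\qquad
\omega^2\bm E_k\bm\chi^{(k)}=-\omega\int_{S_k}\varphi\,\bm R_k^\T\bm n\,\D s
+g\bm K_k\bm\chi^{(k)}\label{body}
\end{gather}
for $k=1,\dots,N$. Each body must also be in stable equilibrium. Its centres of mass
and of buoyancy lie on one vertical by symmetry, and the remaining subsidiary
conditions are
\begin{equation}\label{sub}
\int_{\widehat B_k}\rho_k\,\D\bm x\,\D y=\rho_0|B_k|,\qquad M_k>0 .
\end{equation}

\statement{Definition 2.1.} A structure satisfying \eqref{sub} is said to {\it trap the
mode} $(\varphi,\bm\chi^{(1)},\dots,\bm\chi^{(N)})$ if this is a non-zero solution of
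\eqref{water}, \eqref{body} belonging to $H^1(W)\times\RR^{6N}$.

\subsection{Reduction to heave motion}

We take $\nu^{-1}$ and $\omega^{-1}$ as the units of length and time, as in
\cite[\S\,4.1]{KM2}. Then $\omega=g=\nu=1$, and so one construction serves for all
frequencies.

Let $\rho_k=\rho_0$ in $B_k$ and $\rho_k=0$ in the rest of $\widehat B_k$. The first
condition \eqref{sub} is then obvious. The centre of mass is the centroid of $B_k$, so
that $M_k=\int_{D_k}x_1^2\,\D\bm x>0$, and the second condition holds as well.

Suppose that $\varphi=\varphi(r,y)$ and $\bm\chi^{(k)}=H_k\bm e_4$, where
$\bm e_4=(0,0,0,1,0,0)^\T$. Thus the $k$th body heaves if $H_k\ne0$ and is motionless
if $H_k=0$. We have $\bm E_k\bm e_4=|B_k|\bm e_4$ and $\bm K_k\bm e_4=|D_k|\bm e_4$. The
third component of $\bm R_k^\T\bm n$ vanishes on a surface of revolution, whereas the
first, second, fifth and sixth change sign under $\bm x\mapsto-\bm x$. Hence five of
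the six equations of motion hold automatically, and \eqref{body} reduces to
\begin{equation}\label{heave}
\partial_{\bm n}\varphi=H_kn_y\ \text{ on }S_k,\qquad
\int_{S_k}\varphi\,n_y\,\D s=H_k\bigl(|D_k|-|B_k|\bigr).
\end{equation}

\section{Trapped modes and trapping structures}

Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_1$, and let
$j_0=0$. For an integer $m\ge1$ we put
\[
a=j_m,\qquad \kappa_m=\frac{\pi}{aJ_0(a)} ;
\]
note that $J_0(a)=J_1'(a)\ne0$. Subscripts $r$ and $y$ on functions denote derivatives.

\subsection{Velocity potential and stream function}

In this subsection, functions of $(r,y)$ are also regarded as functions of
$(\xi,y)\in\RR^4\times\RR$ with $r=|\xi|$, and $\Delta$ is the Laplacian in $\xi$. The
function $h=J_1(r)/r$ is smooth and bounded in $\RR^4$. It satisfies $\Delta h=-h$,
$h(a)=0$ and $h'(a)=J_0(a)/a$. Let $f=h$ for $r\le a$ and $f=0$ for $r>a$. Then $f$ is
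continuous, and in the sense of distributions
\begin{equation}\label{f}
-\Delta f=f+h'(a)\,\sigma,
\end{equation}
where $\sigma$ is the surface measure on the sphere $|\xi|=a$.

The function $G=(4\pi^2)^{-1}(|\xi|^2+y^2)^{-3/2}$ is harmonic in
$\RR^5\setminus\{0\}$, and $G_y$ is the Poisson kernel of the half-space $y<0$. Using
convolution in $\xi$, we define for $y<0$
\[
U=G*f,\qquad V=G*\sigma,\qquad p=U_y .
\]
Thus $p$ is the Poisson integral of $f$. Finally, we put
\begin{equation}\label{Theta}
\Theta=\kappa_m r^2(p+p_y),\qquad \varphi_m=r^{-1}\Theta_r,\qquad \psi_m=\Theta_y .
\end{equation}

\statement{Proposition 3.1.} {\it The functions \eqref{Theta} extend smoothly to
$\{r\ge0,\ y\le0\}\setminus\{(a,0)\}$ and have the following properties.

\smallskip\noindent
{\rm(i)} The function $\varphi_m$ is harmonic in $\RR^3_-$, both $\varphi_m$ and
$\nabla\varphi_m$ are $O\bigl((r^2+y^2)^{-2}\bigr)$ at infinity, and
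\begin{equation}\label{CR}
\partial_r\psi_m=r\,\partial_y\varphi_m,\qquad
\partial_y\psi_m=-r\,\partial_r\varphi_m .
\end{equation}
{\rm(ii)} For $y=0$, $r\ne a$, we have $\psi_m=\Theta$ and
$\partial_y\varphi_m=\varphi_m$.

\smallskip\noindent
{\rm(iii)} $\psi_m\to+\infty$ as $(r,y)\to(a,0)$.

\smallskip\noindent
{\rm(iv)} $\psi_m/\kappa_m\to2r\E^yJ_1(r)$ as $m\to\infty$, uniformly on bounded sets.}

\pf Since $f$ vanishes for $r>a$, the function $p$ is smooth up to that part of the
boundary $y=0$. The difference $q=p-\E^yh$ is harmonic for $y<0$, is bounded by
$2\sup|h|$, and vanishes for $y=0$, $r<a$. By odd reflection, it is harmonic in the
ball $|\xi|^2+y^2<a^2$ and has the same bound there. This proves the smoothness.
Moreover, Cauchy's estimates for harmonic functions (see \cite{ABR}) show that $q_y$
and $q_{yy}$ are $O(a^{-1})$ in the ball of radius $a/2$. This gives (iv), because
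\[
\psi_m/\kappa_m=2r\E^yJ_1(r)+r^2(q_y+q_{yy}).
\]

The function $w=p+p_y$ is harmonic in five dimensions, that is,
$w_{rr}+3r^{-1}w_r+w_{yy}=0$. In terms of $\Theta$ this reads
$\Theta_{yy}=-r(r^{-1}\Theta_r)_r$, which is the second relation \eqref{CR}; the first
is the equality of mixed derivatives. Eliminating $\psi_m$, we see that $\varphi_m$ is
harmonic. The formula $\varphi_m=\kappa_m(2w+rw_r)$ shows that it is smooth across the
axis. It also gives the decay: since $f$ has compact support, the derivatives of $w$
of order $l\ge0$ are $O\bigl((r^2+y^2)^{-2-l/2}\bigr)$. This proves (i).

By \eqref{f}, we have $p_y=U_{yy}=-\Delta U=U+h'(a)V$. Since
$\kappa_mh'(a)=\pi/a^2$, it follows that
\begin{equation}\label{key}
\psi_m-\Theta=\frac{\pi r^2}{a^2}\,V_y,\qquad
\psi_m=\kappa_mr^2(U+p)+\frac{\pi r^2}{a^2}\,(V+V_y).
\end{equation}
Now $V_y=0$ for $y=0$, $r\ne a$, and so $\psi_m=\Theta$ there. Applying
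$r^{-1}\partial_r$ to this equality, we obtain the rest of (ii).

In the second formula \eqref{key}, the functions $U$ and $p$ are bounded and
$V_y\ge0$. Furthermore, $V\to+\infty$ as $(r,y)\to(a,0)$ by Fatou's lemma, because
$|\xi-\eta|^{-3}$ is not integrable in $\eta$ over a three-dimensional sphere passing
through $\xi$. This proves (iii). \eop

\subsection{Level lines}

Let $Q=[\alpha,\beta]\times[-1,0]$, $\alpha\ge0$, be a rectangle in the $(r,y)$-plane,
and let $\Gamma$ be the union of its bottom and its two vertical sides. By a {\it
cross-cut} of $Q$ we mean a smooth simple arc that joins two points $(r_\pm,0)$,
$\alpha<r_-<r_+<\beta$, meets the top side transversally at these points, and
otherwise lies in the interior of $Q$.

\statement{Lemma 3.2.} {\it Let $P=(r_0,0)$, where $\alpha<r_0<\beta$. Suppose that $u$
is smooth in $Q\setminus\{P\}$ and has a limit $u(P)\le+\infty$ at $P$ such that
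\begin{equation}\label{peak}
u(P)>\max_\Gamma u .
\end{equation}
Then $u$ is constant on some cross-cut of $Q$ for which $r_-<r_0<r_+$.}

\pf By Sard's theorem, there is a number $c$ strictly between the two sides of
\eqref{peak} that is a regular value both of $u$ and of $u(\cdot,0)$. The set
$\{u=c\}$ avoids $\Gamma$ and a neighbourhood of $P$. It is therefore a compact smooth
one-dimensional manifold, transversal to the top side, whose boundary is its
intersection with that side. Such a manifold consists of finitely many closed curves
and arcs \cite[\S\,2 and Appendix]{Mi}, and these arcs are cross-cuts. The function
$u(\cdot,0)-c$ has only simple zeros, is negative at $\alpha$ and is positive near
$r_0$. Hence an odd number of end-points lie to the left of $P$, and so one of the arcs
has exactly one end-point there. \eop

\subsection{Bodies bounded by level lines}

A cross-cut $\gamma$ and the segment joining its ends enclose a Jordan domain.
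Rotating this domain, the arc and the open segment about the $y$-axis, we obtain a
ring $B$, its wetted surface $S$ and an annulus $D$. We call
$\widehat B=B\cup(D\times[0,1))$ the {\it body generated by} $\gamma$, and give it the
density described in \S\,2.2.

\statement{Proposition 3.3.} {\it Let $H\in\RR$, and let $\psi_m-Hr^2/2$ be constant on
a cross-cut $\gamma$ that does not contain $(a,0)$. Then the body generated by
$\gamma$ satisfies both relations \eqref{heave} with $\varphi=\varphi_m$ and $H_k=H$.}

\pf We orient $\gamma$ from $(r_-,0)$ to $(r_+,0)$, so that the body lies on its left.
If $\ell$ is the arc length, then $\bm n\,\D\ell=(-\D y,\D r)$ in the meridional plane.
Along $\gamma$ we have $\psi_m=c+Hr^2/2$, and \eqref{CR} gives
\[
\partial_{\bm n}\varphi_m\,\D\ell=r^{-1}\D\psi_m=H\,\D r=Hn_y\,\D\ell .
\]
This is the first relation. For the second, note that
$\D\Theta=r\varphi_m\,\D r+\psi_m\,\D y$ by \eqref{Theta}, and that $\Theta=\psi_m$ at
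both ends of $\gamma$ by Proposition 3.1\,(ii). Since $\int_\gamma\D y=0$, we obtain
\begin{align*}
\int_S\varphi_m n_y\,\D s&=2\pi\int_\gamma r\varphi_m\,\D r
=2\pi\int_\gamma(\D\Theta-\psi_m\,\D y)\\
&=\pi H(r_+^2-r_-^2)-\pi H\int_\gamma r^2\,\D y=H\bigl(|D|-|B|\bigr).
\end{align*}
The last step is the usual formula for the volume of a solid of revolution. \eop

\subsection{Structures of $N$ bodies}

The preceding assertions yield the main result. It contains Theorem 4.12 of
\cite{KM2}, together with its motionless and purely heaving cases, Theorems 4.3
and~4.7.

\statement{Theorem 3.4.} {\it For every $N\ge2$ there exist $m_*$ and $\varepsilon>0$
with the following property. Let $\omega>0$ and $m\ge m_*$, and let $H_1,\dots,H_N$ be
real numbers such that $|H_k|\le\varepsilon|\kappa_m|$ for $k<N$. Then there is a
structure of $N$ disjoint, axisymmetric, surface-piercing bodies that satisfies
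\eqref{sub} and traps, at the frequency $\omega$, the mode given in the units of
\S\,{\rm2.2} by}
\[
(\varphi_m,\,H_1\bm e_4,\dots,H_N\bm e_4).
\]

\pf For $k<N$ let $Q_k=[j_{k-1},j_k]\times[-1,0]$. The function
$2(-1)^{k-1}r\E^yJ_1(r)$ vanishes on the vertical sides of $Q_k$, is positive between
them and increases with $y$ there. Hence it satisfies \eqref{peak} at its maximum
point $P_k$, which lies inside the top side. A strict inequality of this kind survives
any uniformly small perturbation. By Proposition 3.1\,(iv), it therefore holds for
\[
u_k=(-1)^{k-1}\kappa_m^{-1}\bigl(\psi_m-H_kr^2/2\bigr)
\]
when $m\ge m_*$ and $|H_k|\le\varepsilon|\kappa_m|$, where $m_*\ge N$ and $\varepsilon$
depend only on $N$. For the last body we take
\[
Q_N=[j_{N-1},a+1]\times[-1,0],\qquad P_N=(a,0),\qquad u_N=\psi_m-H_Nr^2/2 .
\]
Here \eqref{peak} holds for every $H_N$ by Proposition 3.1\,(iii).

Lemma 3.2 now gives a cross-cut of each $Q_k$ on which $\psi_m-H_kr^2/2$ is constant.
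The bodies generated by these cross-cuts have disjoint closures and do not meet the
axis. The meridional section of $W$ is a quadrant with $N$ separate Jordan domains cut
away along its upper side. It is simply connected and borders on the whole negative
$y$-axis, and so $W$ is simply connected.

The singular circle $\{r=a,\ y=0\}$ lies in $D_N$, at a positive distance from $W$. By
Proposition 3.1\,(i) and (ii), the potential $\varphi_m$ belongs to $H^1(W)$ and
satisfies \eqref{water}. It is not identically zero in $W$, since otherwise it would
vanish in $\RR^3_-$ by analyticity, and $\psi_m$ would be constant, contrary to (iii).
Finally, Proposition 3.3 and \S\,2.2 give \eqref{body} and \eqref{sub} for every body.
\eop

\statement{Remark 3.5.} The decay in Proposition 3.1\,(i) implies the radiation
condition of \cite{KM2}. The densities can also be made strictly positive. It suffices
to spread a small fraction of each body's mass uniformly over $\widehat B_k$, which
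preserves \eqref{sub} and does not affect \eqref{heave}.

\statement{Remark 3.6.} If the potential is not required to be a single $\varphi_m$,
then assertion (iv) is not needed. Add the functions \eqref{Theta} corresponding to
$m=1,\dots,N$. The sum has properties (i)--(iii) with $N$ singular points $(j_k,0)$,
and the argument used for the last body applies in disjoint rectangles about these
points. Thus $(\varphi_1+\dots+\varphi_N,H_1\bm e_4,\dots,H_N\bm e_4)$ is a trapped mode
of some structure for arbitrary real $H_1,\dots,H_N$.

\subsection{The potential in terms of Bessel functions}

In \cite[\S\,4.1]{KM2}, the potential $\varphi_m$ is the harmonic function in
$\RR^3_-$ given for $r<a$ by
\begin{equation}\label{old}
2\int_0^\infty(t\cos ty+\sin ty)\,I_0(tr)K_1(ta)\,\frac{t^2\,\D t}{1+t^2}
-\pi^2\E^yJ_0(r)Y_1(a).
\end{equation}
We check that this agrees with \eqref{Theta}; nothing in the construction above
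depends on this fact.

The function $q=p-\E^yh$ is harmonic, is $O\bigl((1+|y|)^{-4}\bigr)$ uniformly in
$\xi$, and equals $f-h$ at $y=0$. Two integrations by parts show that its sine
transform $\tilde q=\int_{-\infty}^0q\sin ty\,\D y$, $t>0$, solves
$(\Delta-t^2)\tilde q=t(f-h)$ in the sense of distributions in $\RR^4$. The unique
bounded solution of this equation is given by
\[
r\tilde q=\frac{t}{1+t^2}\times
\begin{cases}
aJ_0(a)\,I_1(tr)K_1(ta),& r\le a,\\
aJ_0(a)\,I_1(ta)K_1(tr)+J_1(r),& r\ge a.
\end{cases}
\]
Indeed, each expression solves the equation in its own region, and they match at $r=a$
together with their first derivatives because $J_1(a)=0$ and
$I_1'(z)K_1(z)-I_1(z)K_1'(z)=1/z$. For $r<a$ the transform decays exponentially in $t$,
and inversion gives
\[
\kappa_m\,rp=\kappa_m\E^yJ_1(r)
+2\int_0^\infty I_1(tr)K_1(ta)\,\frac{t\sin ty}{1+t^2}\,\D t .
\]
We substitute this into \eqref{Theta} and use $(zJ_1)'=zJ_0$ and $(zI_1)'=zI_0$. The
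result is \eqref{old}, because the Wronskian relation
$J_1(a)Y_0(a)-J_0(a)Y_1(a)=2/(\pi a)$ yields $2\kappa_m=-\pi^2Y_1(a)$ (see
\cite[Chapter 9]{AS} for these identities). Hence the two harmonic functions coincide
throughout $\RR^3_-$. For $r>a$ the same calculation gives the integral printed in
\cite[\S\,4.1]{KM2} with a minus sign in front, which is the sign consistent with the
stream function in \cite[\S\,4.2]{KM2}.

\section{Conclusion}

The theorem of Kuznetsov and Motygin has been derived from the function $\Theta$ and
the two formulae \eqref{key}. The first formula gives the free-surface condition and
the balance of vertical forces on every body bounded by a level line of
$\psi_m-Hr^2/2$. The second shows that such a body can enclose the singularity, while
the other $N-1$ bodies come from the oscillations of $J_1$. Motionless and heaving
bodies are covered by the same argument, and the amplitudes may have either sign.

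\end{document}
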